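# A short elementary proof of Faria's attractivity theorem for Nicholson equations with mixed monotonicities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Faria (2023) proved a global attractivity theorem for nonautonomous Nicholson equations with several pairs of delays. We give a short, self-contained proof of the whole theorem. It uses one first-crossing lemma, applied twice, and the inequality $\coth s>1/s$. No difference equation, Schwarzian derivative or imported permanence result is needed. The proof also gives better constants.

## 1. The theorem

Consider
$$
x'(t)=\sum_{j=1}^N p_j(t)\,x(t-\tau_j(t))\,e^{-a_j(t)x(t-\sigma_j(t))}-\delta(t)x(t),\qquad t\ge0. \tag{1}
$$
Put $p=\sum_jp_j$, and let $\tau$ be the supremum of all the delays. Upper and lower limits of functions are taken as $t\to\infty$. The hypotheses are those of [1].

* **(A0)** The functions $p_j,a_j,\delta>0$ and $\tau_j,\sigma_j\ge0$ are continuous, $\tau<\infty$, and $0<a^-\le a_j(t)\le a^+<\infty$.
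* **(A1)** $\alpha:=\liminf p/\delta>1$ and $\gamma:=\limsup p/\delta<\infty$.
* **(A2)** $P:=\limsup\int_{t-\tau}^tp<\infty$.
* **(A3)** $\int_0^\infty\delta=\infty$.

A *solution* always has a continuous, nonnegative initial function on $[-\tau,0]$ with $x(0)>0$. Since $-\delta(t)x(t)\le x'(t)\le p(t)\max_{[t-\tau,t]}x$, solutions exist and are positive on $[0,\infty)$. Set
$$
k=\frac{\log\alpha}{a^+},\qquad K=\frac{\log\gamma}{a^-},\qquad D=\limsup\int_{t-\tau}^t\delta,\qquad \zeta=\max_j\,\limsup\int_{t-\sigma_j(t)}^t\delta .
$$
Under (A0)–(A2) we have $0\le\zeta\le D\le P<\infty$.

**Theorem 1** (Faria [1, Theorem 4.1]). *Assume (A0)–(A3).*

*(a) Suppose that a solution $x^*$ satisfies $0<m^*\le x^*(t)\le M^*$ for large $t$, where*
$$a^+M^*\Big(\frac{M^*}{m^*}e^{\zeta}-1\Big)\le1 .$$
*Then $x(t)-x^*(t)\to0$ for every solution $x$.*

*(b) Suppose that*
$$a^+Ke^{2(D+P)}\Big(\frac Kk\,e^{4D+3P+\zeta}-1\Big)<1 .$$
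*Then $x_1(t)-x_2(t)\to0$ for any two solutions.*

We prove the following slightly stronger statement.

**Theorem 2.** *Assume (A0)–(A3).*

*(I) Every solution satisfies $ke^{-\zeta}\le\liminf x\le\limsup x\le Ke^{D+P}$.*

*(II) Suppose that a solution $x^*$ and constants $m,M>0$ satisfy*
$$
m\le\liminf x^*\le\limsup x^*\le M,\qquad a^+M\Big(\frac Mm e^\zeta-1\Big)\le1. \tag{2}
$$
*Then $x(t)-x^*(t)\to0$ for every solution $x$.*

Theorem 1(a) is contained in (II). Under the hypothesis of Theorem 1(b), part (I) shows that every solution satisfies (2) with $m=ke^{-2D-P}$ and $M=Ke^{2(D+P)}$. So (II) gives Theorem 1(b) too. With the bounds in (I) themselves, the hypothesis of (b) weakens to
$$
a^+Ke^{D+P}\Big(\frac Kk\,e^{D+P+2\zeta}-1\Big)\le1. \tag{3}
$$

### Earlier proofs

El-Morshedy and Ruiz-Herrera [2] treated the autonomous equation with one pair of delays $\tau\ge\sigma$, assuming $p>\delta$ and $(e^{\delta\sigma}-1)\log(p/\delta)\le1$. In [3] they treated nonautonomous equations with one pair of delays. Faria and Prates [4] allowed several pairs of variable delays, with $p_j(t)$ proportional to $\delta(t)$, constant $a_j$, and $a^+/a^-<3/2$.

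The only earlier proof of the full Theorem 1 that I know is the one in [1], which extends the method of [2, 4]. It has three stages.

1. Permanence is proved in four steps, using methods and two theorems of Berezansky and Braverman [5] ([1, Lemma 2.2 and Theorem 2.1]).
2. Convergent and nonconvergent solutions are treated separately. For the latter, a case analysis on subsequential limits gives inequalities between the upper and lower limits ([1, Lemmas 3.2 and 3.3]).
3. These inequalities are turned into a statement about an interval map with negative Schwarzian derivative ([1, Lemma 3.4 and Proposition 4.1]). Two external results on difference equations, restated in [4, Lemma 3.1], finish the proof.

### What is new, and what is borrowed

The lemma in Section 2 applies to every solution, whether or not it is known to be bounded, persistent or convergent. It reduces stage 1 to Gronwall's inequality and removes the case analysis of stage 2. Stage 3 is replaced by one observation: when the reciprocals of the two inequalities are added, the parameters cancel. The bounds in (I) and the criterion (3) improve those of [1]. The optional Section 4 shows that Theorem 1(a) needs neither (A1) nor (A2).

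I keep the substitution $y=x/x^*$ from [1], and integration over one delay interval from [1, 2, 4]. First-crossing arguments are classical, in the style of Razumikhin and Halanay. Playing the upper and lower limits against each other goes back to Wright [6]. The final inequality amounts to comparing the exponential with a Möbius function, a device familiar from [7]. No result of these papers is used below.

## 2. One lemma

Call $(r_n,t_n)$ a *delay sequence* if $t_n\to\infty$ and $r_n=t_n-\sigma_{j_n}(t_n)$ for some indices $j_n$. Put
$$f(t,z)=\frac1{\delta(t)}\sum_jp_j(t)e^{-a_j(t)z}.$$
The lemma says that a solution comes close to its upper limit at times when one of its delayed values is low, and similarly for its lower limit.

**Lemma.** *Assume (A0) and (A3). Let $z_-,z_+>0$ satisfy*
$$\limsup f(t,z_+)\le1\le\liminf f(t,z_-).$$
*Let $x$ be a solution, and let $l=\liminf x$ and $L=\limsup x$, both in $[0,\infty]$. Then:*

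*(i) some delay sequence has $x(t_n)\to L$ and $\limsup x(r_n)\le z_+$;*

*(ii) some delay sequence has $x(t_n)\to l$ and $\liminf x(r_n)\ge z_-$.*

*Proof.* (i) This is trivial if $L=0$. Suppose that $L>0$ and that (i) fails. Then there are $\varepsilon>0$, $c<L$ and $T\ge\tau$ such that, whenever $t\ge T$ and $x(t)\ge c$, all the values $x(t-\sigma_j(t))$ are at least $z_++\varepsilon$. Since $f(t,z_++\varepsilon)\le e^{-a^-\varepsilon}f(t,z_+)$, after increasing $T$ we find $\rho\in(0,1)$ such that
$$
x'(t)\le\delta(t)\Big[\rho\max_jx(t-\tau_j(t))-x(t)\Big]\quad\text{whenever }t\ge T,\ x(t)\ge c. \tag{4}
$$

The solution cannot reach a level above both $c$ and $\max_{[T-\tau,T]}x$ after time $T$. Indeed, at the first such time $x'\ge0$, whereas (4) gives $x'<0$. Hence $L<\infty$, and we may increase $c$ so that $\rho L<c<L$.

With $\eta=(c-\rho L)/2$, (4) now gives $x'(t)\le-\eta\delta(t)$ whenever $t$ is large and $x(t)\ge c$. By (A3), $x$ must fall below $c$, and it cannot return to $c$. This contradicts $c<L$.

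(ii) This is trivial if $l=\infty$. Otherwise we reverse the inequalities. If (ii) fails, then $f(t,z_--\varepsilon)\ge e^{a^-\varepsilon}f(t,z_-)$ yields $c>l$, $\rho>1$ and $T\ge\tau$ such that
$$
x'(t)\ge\delta(t)\Big[\rho\min_jx(t-\tau_j(t))-x(t)\Big]\quad\text{whenever }t\ge T,\ x(t)\le c.
$$
After time $T$ the solution cannot reach a positive level below both $c$ and $\min_{[T-\tau,T]}x>0$. Hence $l>0$, and we may decrease $c$ so that $l<c<\rho l$. Then $x'(t)\ge\frac12(\rho l-c)\delta(t)$ whenever $t$ is large and $x(t)\le c$. By (A3), $x$ rises above $c$ and stays there, contradicting $l<c$. ∎

## 3. Proof of Theorem 2

### Part (I)

The lemma applies with $z_-=k$ and $z_+=K$, because $f(t,K)\le p(t)/(\gamma\delta(t))$ and $f(t,k)\ge p(t)/(\alpha\delta(t))$. From $x'\ge-\delta x$ we get
$$
x(t)\ge x(r)\exp\Big(-\int_r^t\delta\Big),\qquad 0\le r\le t. \tag{5}
$$
Along the sequence in (ii), this gives $\liminf x\ge ke^{-\zeta}$.

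For $t\ge r\ge\tau$, let $X(t)=\max_{[r-\tau,t]}x$. Then $X(r)\le x(r)\exp\int_{r-\tau}^r\delta$ by (5), and $X(t)\le X(r)+\int_r^tpX$ by (1). By Gronwall's inequality,
$$x(t)\le x(r)\exp\Big(\int_{r-\tau}^r\delta+\int_r^tp\Big).$$
Along the sequence in (i), this gives $\limsup x\le Ke^{D+P}$. ∎

### Part (II)

Put $A=a^+M$ and $E=(M/m)e^\zeta\ge1$. The second condition in (2) reads
$$A(E-1)\le1. \tag{6}$$

**Step 1: the ratio.** Let $y=x/x^*$. For $t\ge\tau$, define
$$
A_j(t)=a_j(t)x^*(t-\sigma_j(t)),\qquad q_j(t)=p_j(t)\frac{x^*(t-\tau_j(t))}{x^*(t)}e^{-A_j(t)},\qquad Q=\sum_jq_j .
$$
The equation for $x^*$ says that $Q=\delta+(\log x^*)'$. Hence $\int_\tau^\infty Q=\infty$, and every delay sequence satisfies
$$\limsup_{n\to\infty}\ \exp\int_{r_n}^{t_n}Q\le E. \tag{7}$$
The quotient rule gives
$$
y'=\sum_jq_j\,(b_j-y),\qquad b_j(t):=y(t-\tau_j(t))\,e^{A_j(t)[1-y(t-\sigma_j(t))]}. \tag{8}
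$$
This is an equation of the form (1), starting at time $\tau$, with coefficients $q_je^{A_j}$, $A_j$, $Q$ in place of $p_j$, $a_j$, $\delta$. It satisfies (A0) and (A3), and its function $f$ has $f(t,1)=1$. So the lemma applies to $y$ with $z_-=z_+=1$.

Let $l=\liminf y$ and $L=\limsup y$. Part (I) gives $0<l\le L<\infty$, and the lemma gives $l\le1\le L$. Set
$$u=A(L-1)\ge0,\qquad v=A(1-l)\ge0 .$$
Since $A_j>0$ and $\limsup A_j\le A$, we have, for every $j$,
$$le^{-u}\le\liminf b_j\le\limsup b_j\le Le^{v}.$$

**Step 2: two inequalities.** Take any $B>Le^v$. For large $t$, (8) gives $y'\le Q(B-y)$, so $(B-y(t))\exp\int_\tau^tQ$ is nondecreasing. Along the sequence in (i), for large $n$,
$$B-y(r_n)\le\big(B-y(t_n)\big)\exp\int_{r_n}^{t_n}Q. \tag{9}$$
By (7), $B-1\le E(B-L)$, that is, $L-1\le(E-1)(B-L)$. Multiply by $A$, use (6), and let $B\downarrow Le^v$:
$$u\le L(e^v-1). \tag{10}$$

Next take any $B<le^{-u}$. Now $(y(t)-B)\exp\int_\tau^tQ$ is nondecreasing for large $t$. The sequence in (ii) gives $1-B\le E(l-B)$, that is, $1-l\le(E-1)(l-B)$. Multiply by $A$, use (6), and let $B\uparrow le^{-u}$:
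$$v\le l(1-e^{-u}). \tag{11}$$

**Step 3: add the reciprocals.** By (10) and (11), if one of $u,v$ is zero, so is the other. Suppose that both are positive. Since $L=1+u/A$ and $l=1-v/A$, (10) and (11) give
$$
\frac1u+\frac1v=\frac Lu+\frac lv\ \ge\ \frac1{e^v-1}+\frac1{1-e^{-u}}=\frac12\coth\frac v2+\frac12\coth\frac u2\ >\ \frac1v+\frac1u .
$$
The last step is $\tanh s<s$ for $s>0$. This contradiction shows that $u=v=0$. Thus $y\to1$, and $x-x^*=x^*(y-1)\to0$ because $x^*$ is bounded. ∎

This completes the proof of Theorem 2, and with it both parts of Theorem 1.

## 4. Supplement: removing (A1) and (A2)

This section is not needed for Theorem 1.

**Proposition 3.** *Theorem 2(II), and hence Theorem 1(a), holds with only (A0) and (A3) in place of (A0)–(A3).*

*Proof.* In the proof of (II), hypotheses (A1) and (A2) served only to give $l>0$ and $L<\infty$. We derive these bounds directly.

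Put $\theta=1/E\in(0,1]$. The lemma still gives $l\le1$. Its part (ii), together with $y'\ge-Qy$ and (7), gives $l\ge\theta>0$. By (6),
$$A(1-l)\le A(1-\theta)\le\theta .$$
We have $(1-\theta)e^\theta<1$, an inequality also used in [1, 4]. Choose $\lambda>e^\theta$ with $(1-\theta)\lambda<1$. Then $b_j(t)\le\lambda\,y(t-\tau_j(t))$ for all $j$ and all large $t$.

Suppose that $y$ is unbounded. For large $n$, let $t_n$ be the first time at which $y=n$. Then $t_n\to\infty$ and $y'(t_n)\ge0$, so (8) forces $y(r_n)\le1$ for some $r_n=t_n-\sigma_{j_n}(t_n)$. On $[r_n,t_n]$ we have $y'\le Q(\lambda n-y)$, so (9) holds with $B=\lambda n$. Divide it by $n$ and use (7) to get $\lambda\le E(\lambda-1)$. This says that $(1-\theta)\lambda\ge1$, a contradiction. ∎
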